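\documentclass[12pt,reqno]{amsart}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Nc}{{\mathcal N}^{\rm crit}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\numberwithin{equation}{section}

\title[Critical points of every Morse index]{Exact formulas and dimensional asymptotics for the number of critical points of random holomorphic sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the expected number of critical points of a random holomorphic section of $\mathcal O(N)\to\CP^m$, in total and for each Morse index, for all $m$ and $N$. We do the same for the universal leading coefficients on general K\"ahler manifolds. The coefficient for the total number has an algebraic generating function and equals $\sqrt{8m/\pi}-\frac12+O(m^{-1/2})$. We also estimate the number of critical points of index $q$, uniformly in the whole range $m\le q\le 2m$. The estimate gives a half-normal law for the index, a power of $m$ for intermediate indices, and a factor $\exp(\mathrm{const}\sqrt m)$ for local maxima.
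\end{abstract}

\maketitle

\section{Introduction}

Douglas, Shiffman and Zelditch \cite{DSZ1,DSZ2} introduced the expected number of critical points of a Gaussian random holomorphic section as a model for counting vacua in string theory. They expressed it as a matrix integral and evaluated the integral by computer in low dimensions. Baugher \cite{Ba} evaluated it in all dimensions for the minimal Morse index and proved that it decreases with the index. This gave upper and lower bounds for the total number whose ratio is of the order of the dimension $m$. Garcia \cite{Ga} then found the exponential growth rates for the other indices, which determine the numbers up to a factor $e^{o(m)}$.

In this article we replace the bounds on the total number by an exact formula, extend the exact evaluation to every index, and determine the dependence on the index well beyond the exponential scale.

\subsection{Background}

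Let $(L,h)\to M$ be a positive Hermitian line bundle over a compact K\"ahler manifold of dimension $m$. Give $H^0(M,L^N)$ the Gaussian measure of the $L^2$ inner product defined by $h$ and its curvature form. A critical point of a section $\sigma$ is a zero of $\nabla\sigma$, where $\nabla$ is the Chern connection. Its Morse index $q\in[m,2m]$ is that of $\log\|\sigma\|^2$. We write $\Nc_{N,q}$ for the expected number of critical points of index $q$, and $\Nc_N$ for the sum over $q$. On $\CP^m$ we always take $\mathcal O(1)$ with the Fubini--Study metric. By \cite{DSZ2} there are constants $\nn_q(m)$, independent of $(M,L,h)$, such that as $N\to\infty$
\[
\Nc_{N,q}\sim \nn_q(m)\,c_1(L)^mN^m .
\]
Put $\nn(m)=\sum_q\nn_q(m)$. Baugher \cite[Theorems 1.4 and 1.6]{Ba} proved that
\[
\Nc_{N,m}(\CP^m)=\frac{2(m+1)(N-1)^{m+1}}{(m+2)N-2},\qquad
2\,\frac{m+1}{m+2}<\nn(m)\le\frac{2m+3}{3},
\]
and that $1<\Nc_N(\CP^m)/\Nc_{N,m}(\CP^m)<m+1$ for $N>2$.

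Throughout the paper
\[
n=m+1\ge2,\qquad k=q-m+1\in\{1,\dots,n\},\qquad p=2m-q=n-k .
\]
Let $0<x_1<\dots<x_n$ be random points with density proportional to
\begin{equation}\label{loe}
\prod_{i<l}(x_l-x_i)\,e^{-\sum_i x_i}.
\end{equation}
The numbers $2x_i$ are the eigenvalues of $GG^T$, where $G$ is an $n\times(n+1)$ matrix of independent real standard Gaussians. Set
\[
F_k(c)=\E\,e^{-cx_k},\qquad 0\le c\le1 .
\]
Our starting point is the following identity, the complex analogue of a formula of Auffinger, Ben Arous and \v Cern\'y \cite{ABC}.

\begin{theo}[{\cite[Theorem 4.1]{Ga}}]\label{garcia}
For $N\ge2$,
\[
\Nc_{N,q}(\CP^m)=\frac{2(N-1)^{m+1}}{N}\,F_k\Big(1-\frac2N\Big).
\]
\end{theo}

Letting $N\to\infty$ gives $\nn_q(m)=2F_k(1)$. A statement about $F_k(c)$ therefore applies both to $\CP^m$ in every degree and to the leading coefficient on every $M$.

The notations $O(\cdot)$, $\lesssim$, $\asymp$ and $C$ always refer to absolute constants.

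\subsection{Results}

Our first result evaluates the expected number for every index.

\begin{theo}\label{exact}
For $0\le c\le 1$ we have the polynomial identity
\[
\sum_{k=1}^nF_k(c)\,t^{n-k}=\sum_{j=1}^n(t+1)^{\lfloor j/2\rfloor}(t-1)^{\lfloor (j-1)/2\rfloor}\,T_j,
\]
where $R(u)=\big(\frac{1+u}{1-u}\big)^n$ and
\[
T_j=\frac{(-1)^{j(j+1)/2}}{j!}\Res_{u_1=1}\cdots\Res_{u_j=1}\
\frac{\sum u_i}{c+\sum u_i}\prod_{i<l}\Big(\frac{u_i-u_l}{u_i+u_l}\Big)^2\prod_{i=1}^j\frac{R(u_i)}{2u_i}.
\]
\end{theo}

The coefficient of $t^{n-1}$ is Baugher's formula. At $t=1$ only two terms survive, and this leads to a closed form for the total.

\begin{theo}\label{total}
For $m\ge1$ and $N\ge3$,
\[
\Nc_N(\CP^m)=\frac{(N-1)^{m+1}}{\pi N(N-2)}\int_0^\infty
\bigg[1-\Big(\frac{y^2+(N+2)^2}{y^2+(3N-2)^2}\Big)^{m+1}\bigg]\frac{y^2\,dy}{y^2+(N-2)^2},
\]
and
\[
\Nc_N(\CP^m)=(N-1)^{m+1}\bigg[\sqrt{\frac{8(m+1)}{\pi N(N-2)}}-\frac1{2N}+O\Big(\frac1{N\sqrt m}\Big)\bigg].
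\]
The universal coefficients, with $\nn(0)=1$, satisfy
\[
\sum_{m\ge0}\nn(m)z^m=\frac1{2(1-z)}\bigg(\sqrt{\frac{9-z}{1-z}}-1\bigg),\qquad
\nn(m)=\sqrt{\frac{8m}\pi}-\frac12+O(m^{-1/2}).
\]
\end{theo}

Thus neither bound in \cite{Ba} has the true order of growth. The series begins $1+\frac53z+\frac{59}{27}z^2+\frac{637}{243}z^3$, in agreement with the values computed in \cite{DSZ2}. For the real counterpart of the total count, see \cite{ABC,Br}.

The sum in Theorem \ref{exact} has heavy cancellation, so the size of $F_k$ requires a different argument. For $0<s\le2n$ and $0\le t\le1$ let
\[
K(s,t)=\frac1\pi\int_0^s\sqrt{\frac{2n-x}{x}+\frac{2ts}{x(s-x)}}\;dx .
\]
By Lemma \ref{K} below, the equation $K(s,t)=k$ has a unique solution $s=s_k(t)$ in $(0,2n]$.

\begin{theo}\label{uniform}
For all $n\ge2$, $1\le k\le n$ and $0\le c\le1$,
\[
\bigg|\log F_k(c)+\int_0^cs_k(t)\,dt\bigg|\le C\,\frac kn\Big(\frac n{p+n^{1/4}}\Big)^{1/3}.
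\]
\end{theo}

The main term has two elementary regimes, which meet at $p\asymp n^{1/4}$. Define $\theta\in(0,\pi/2]$ by $2\theta+\sin2\theta=\pi k/n$.

\begin{cor}\label{regimes}
Let $0\le c\le1$.
\begin{enumerate}
\item[(i)] If $p\ge n^{1/4}$, then
\[
\log F_k(c)=-2cn\sin^2\theta+\frac{c^2}2\tan^2\theta\,\log(n\cos^4\theta)+O(\tan\theta+\tan^2\theta).
\]
\item[(ii)] If $p\le n^{1/4}$, then
\[
\log F_k(c)=-2cn+\tfrac83c^{3/2}\sqrt n+O\big((p+1)n^{1/4}\big).
\]
\item[(iii)] If $k=o(n^{3/4})$, then $F_k(c)\sim e^{-\pi^2ck^2/8n}$. Fix $N\ge3$, put $c=1-2/N$, and give $q$ the weights $\Nc_{N,q}(\CP^m)/\Nc_N(\CP^m)$. Then, as $m\to\infty$, $(q-m)/\sqrt m$ converges in law to $2|Z|/(\pi\sqrt c)$, where $Z$ is standard normal. The same holds with $c=1$ for the weights $\nn_q(m)/\nn(m)$.
\end{enumerate}
\end{cor}

The first terms in (i) and (ii) are Garcia's exponential rates. Part (i) is an asymptotic equivalent for $F_k$ when $q-m=o(m)$. For fixed $\varepsilon>0$ it determines $F_k$ up to a bounded factor, including the power of $m$, for all $q\le(2-\varepsilon)m$. For local maxima, part (ii) gives
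\[
\nn_{2m}(m)=\exp\big(-2m+\tfrac83\sqrt m+O(m^{1/4})\big).
\]
We do not obtain an asymptotic equivalent when $q-m$ is comparable to $m$. There the error in Theorem \ref{uniform} ranges from $O(1)$ to $O(m^{1/4})$.

The proof of Theorem \ref{exact} uses de Bruijn's integral \cite{dB} and a deformation of \eqref{loe} of the kind used by Baik and Rains \cite{BR}. The integrand of $K$ is the equilibrium density of a Coulomb gas whose $k$th particle is pushed to the left. Such constrained densities appear in the heuristic large deviation calculations of \cite{MV,MP}. To prove Theorem \ref{uniform} we use loop equations, and we take from Bourgade, Mody and Pain \cite{BMP} the idea of testing the loop equation against its own complex conjugate. Here the measure is tilted by a single eigenvalue, and the spectral parameter moves with that eigenvalue.

\section{Proof of Theorems \ref{exact} and \ref{total}}

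We first deform the density \eqref{loe}. For distinct $\alpha_1,\dots,\alpha_n$ near $1$, de Bruijn's formula \cite{dB} and Schur's Pfaffian identity give
\begin{equation}\label{schur}
Z(\alpha):=\int_{0<x_1<\dots<x_n}\det(e^{-\alpha_ix_l})\,dx=\prod_i\frac1{\alpha_i}\prod_{i<l}\frac{\alpha_i-\alpha_l}{\alpha_i+\alpha_l}.
\end{equation}
Let $\E^\alpha$ denote integration against $\det(e^{-\alpha_ix_l})/Z(\alpha)$ on this chamber. As all $\alpha_i\to1$, this density tends in $L^1$ to the normalized density \eqref{loe}. To see this, divide numerator and denominator by the Vandermonde determinant of $\alpha$ and use dominated convergence.

Let $\gb Xj$ be the Gaussian binomial coefficient evaluated at $-1$. It is $0$ if $X$ is even and $j$ is odd, and it is $\binom{\lfloor X/2\rfloor}{\lfloor j/2\rfloor}$ otherwise. The two lemmas below are proved in the subsections that follow.

\begin{lem}\label{shuffle}
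Let $X(s)=\#\{i:x_i>s\}$. For $s\ge0$,
\[
\E^\alpha\gb{X(s)}j=\sum_{|S|=j}e^{-s\alpha_S}\,\Pi_S,\qquad
\alpha_S=\sum_{i\in S}\alpha_i,\quad \Pi_S=\prod_{i\in S,\ l\notin S}\frac{\alpha_l+\alpha_i}{\alpha_l-\alpha_i}.
\]
\end{lem}

The binomial theorem, applied separately to even and odd $X$, gives
\[
1+t+\dots+t^{X-1}=\sum_{j\ge1}\gb Xj(t+1)^{\lfloor j/2\rfloor}(t-1)^{\lfloor (j-1)/2\rfloor}.
\]
For $X=X(s)$ the left side is $\sum_k\mathbf 1_{\{x_k>s\}}t^{n-k}$. Apply $\E^\alpha$, differentiate in $s$, and integrate against $-e^{-cs}ds$ over $(0,\infty)$. This gives the identity of Theorem \ref{exact} for $\E^\alpha e^{-cx_k}$, with $T_j$ replaced by
\[
T_j^\alpha=\sum_{|S|=j}\frac{\alpha_S}{c+\alpha_S}\,\Pi_S .
\]
Put $R^\alpha(u)=\prod_l\frac{\alpha_l+u}{\alpha_l-u}$. The residue of $R^\alpha(u)/2u$ at $\alpha_i$ is $-\Pi_{\{i\}}$, and
\[
\Pi_S=(-1)^{j(j-1)/2}\prod_{i\in S}\Pi_{\{i\}}\prod_{i<l\text{ in }S}\Big(\frac{\alpha_i-\alpha_l}{\alpha_i+\alpha_l}\Big)^2 .
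\]
Hence $T_j^\alpha$ is given by the formula for $T_j$, with $R^\alpha$ in place of $R$ and each residue replaced by $\frac1{2\pi i}\oint$ over $|u-1|=\frac12$. Letting $\alpha_i\to1$ proves Theorem \ref{exact}.

Setting $t=1$ gives $\sum_kF_k(c)=T_1+2T_2$.

\begin{lem}\label{single}
For $0<c\le1$,
\[
T_1+2T_2=\frac1{\pi c}\int_0^\infty\big(1-e^{-n\kappa(y)}\big)\frac{y^2\,dy}{y^2+c^2/4},\qquad
\kappa(y)=\log\frac{y^2+(1+c/2)^2}{y^2+(1-c/2)^2}.
\]
\end{lem}

Taking $c=1-2/N$ and replacing $y$ by $y/2N$ gives the first formula of Theorem \ref{total}.

For $\frac13\le c\le1$ we have $\kappa\gtrsim(1+y^2)^{-1}$ and $0\le 2c/y^2-\kappa\lesssim y^{-4}$. Therefore
\[
\int_0^\infty\big(e^{-n\kappa}-e^{-2cn/y^2}\big)\,dy=O(n^{-1/2}),\qquad
\int_0^\infty\frac{e^{-n\kappa}\,dy}{y^2+c^2/4}=O(n^{-1/2}).
\]
Since $\int_0^\infty(1-e^{-2cn/y^2})\,dy=\sqrt{2\pi cn}$, it follows that
\begin{equation}\label{sum}
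\sum_kF_k(c)=\sqrt{\frac{2n}{\pi c}}-\frac14+O(n^{-1/2}).
\end{equation}
This proves both asymptotic formulas. Finally, $c=1$ gives
\[
\nn(m)=\frac1\pi\int_0^\infty\Big[1-\Big(\frac{y^2+1}{y^2+9}\Big)^{m+1}\Big]\frac{y^2\,dy}{y^2+1},
\]
also for $m=0$. With $\beta^2=(9-z)/(1-z)$, summing the geometric series yields
\[
\sum_m\nn(m)z^m=\frac8{\pi(1-z)^2}\int_0^\infty\frac{y^2\,dy}{(y^2+\beta^2)(y^2+1)}=\frac4{(1-z)^2(1+\beta)}=\frac{\beta-1}{2(1-z)}.
\]
This completes the proof of Theorem \ref{total}.

\subsection{Proof of Lemma \ref{shuffle}}

We integrate $\det(e^{-\alpha_ix_l})$ over
\[
\{0<x_1<\dots<x_{n-j}\}\times\{s<x_{n-j+1}<\dots<x_n\}
\]
in two ways.

First, sort the variables. An ordered configuration arises once for each choice of $j$ of its $X(s)$ largest points as the second block, and it carries the sign of the corresponding shuffle. The sum of these signs is $\gb{X(s)}j$, by the description of Gaussian binomials in terms of inversions. So the integral is $Z(\alpha)\,\E^\alpha\gb{X(s)}j$.

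Second, use the Laplace expansion along the last $j$ columns. The integral becomes
\[
\sum_{|S|=j}\epsilon(S)\,Z(\alpha|_{S^c})\,e^{-s\alpha_S}Z(\alpha|_S),
\]
where $\epsilon(S)$ is the sign of the permutation listing $S^c$ before $S$. Since $Z$ is antisymmetric, \eqref{schur} gives $\epsilon(S)Z(\alpha|_{S^c})Z(\alpha|_S)=\Pi_SZ(\alpha)$. \qed

\subsection{Proof of Lemma \ref{single}}

We have $R(0)=1$, $R(\infty)=(-1)^n$ and $R(u)R(-u)=1$. Put $\rho=R(-c)$. The residues of a rational function on the sphere sum to zero, so
\[
\Res_{u=1}\frac{R(u)}{u+c}=(-1)^n-\rho,\qquad \Res_{u=1}\frac{R(u)}u=(-1)^n-1 .
\]
In particular $T_1=\frac12(\rho-(-1)^n)$. Next,
\[
2T_2=-\Res_{u=1}\Res_{v=1}\frac{(u-v)^2R(u)R(v)}{4uv(u+v)(u+v+c)} .
\]
The other poles in $v$ are $0$, $-u$, $-u-c$ and $\infty$. Summing over them,
\[
2T_2=\Res_{u=1}\bigg[\frac{R(u)}{4(u+c)}-\frac1c+\frac{(2u+c)^2R(u)R(-u-c)}{4cu(u+c)}-\frac{(-1)^nR(u)}{4u}\bigg].
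\]
In the third term put $w=u+c/2$. Then
\[
R(u)R(-u-c)=H(w):=\Big(\frac{(1-c/2)^2-w^2}{(1+c/2)^2-w^2}\Big)^n,
\]
and we obtain
\[
T_1+2T_2=\frac{\rho-1}4+\Res_{w=1+c/2}f(w),\qquad f(w)=\frac{(H(w)-1)\,w^2}{c\,(w^2-c^2/4)} .
\]
Since $H(c/2)=\rho$, the first term is the residue of $f$ at $c/2$. So $T_1+2T_2$ is the sum of the residues of $f$ in the right half plane. As $f(w)=O(w^{-2})$, this sum equals $-\frac1{2\pi}\int_\R f(iy)\,dy$. \qed

\section{Proof of Theorem \ref{uniform}}

Let $\PP_c$ and $\E_c$ refer to the probability density proportional to \eqref{loe} times $e^{-cx_k}$. Then
\begin{equation}\label{logF}
\log F_k(c)=-\int_0^c\E_t\,x_k\,dt .
\end{equation}
For $0<s<2n$ we use the following functions of $s$:
\[
a=2n-s,\qquad \ell=\sqrt{s/a},\qquad D=\frac{sa}{2n},\qquad \Lambda=\frac D\ell=\frac{s^{1/2}a^{3/2}}{2n}.
\]
Up to constants, $\ell$ is the spacing of the points near $s$, and $D$ is the distance from $s$ to the nearer end of $[0,2n]$. The proof rests on three lemmas, proved in the subsections below.

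\begin{lem}\label{K}
Let $0\le c\le1$ and $0<s<2n$. Then
\[
\partial_sK(s,c)\ge\frac1{\pi\ell},\qquad |\partial_s^2K(s,c)|\lesssim\frac1{\ell D},
\]
with equality in the first bound when $c=0$. The solution $s_k(c)$ exists and is unique, and it is continuous in $c$. Moreover $s_k(0)=2n\sin^2\theta$, $s_n(c)=2(\sqrt{n+c}-\sqrt c)^2$, and
\[
s_k(c)\asymp k^2/n,\qquad 2n-s_k(c)\gtrsim p^{2/3}n^{1/3}+\sqrt{cn}.
\]
\end{lem}

\begin{lem}\label{key}
Let $0\le c\le1$, and let $\phi:[0,\infty)\to[0,1]$ be a Lipschitz function vanishing on $[2n-1,\infty)$. With all functions evaluated at $s=x_k$,
\[
\big|\E_c\big[\phi^2\,(K(s,c)-k)\big]\big|\lesssim \mathcal B:=\E_c\big[\phi^2+\ell\log(2+\Lambda)\,|\phi\phi'|+\ell^2\phi'^2\big].
\]
\end{lem}

\begin{lem}\label{mean}
For $0\le c\le1$,
\[
|\E_c\,x_k-s_k(c)|\lesssim\Big(\frac{s_k(c)}{2n-s_k(c)+n^{1/3}}\Big)^{1/2}.
\]
\end{lem}

By Lemmas \ref{K} and \ref{mean},
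\[
|\E_t\,x_k-s_k(t)|\lesssim\frac k{\sqrt n}\min\big(p^{-1/3}n^{-1/6},\,(tn)^{-1/4}\big).
\]
Integrating over $0<t<c$ and using \eqref{logF} proves Theorem \ref{uniform}.

\subsection{Proof of Lemma \ref{K}}

Substitute $x=s\tau$ and put $W=2n-s\tau+2c/(1-\tau)$. Then $\pi K=\int_0^1\sqrt{sW/\tau}\,d\tau$, so
\[
\pi\partial_sK=\int_0^1\frac{W-s\tau}{2\sqrt{s\tau W}}\,d\tau,\qquad
\pi\partial_s^2K=-\int_0^1\frac{(W+s\tau)^2}{4\sqrt\tau\,(sW)^{3/2}}\,d\tau .
\]
The first integrand increases with $W$, hence with $c$. At $c=0$ the definition of $K$ gives $\pi\partial_sK=1/\ell$. This proves the first bound. For the second, $\int_0^1\sqrt{W/\tau}\,d\tau\lesssim\sqrt n$ and $W\ge a+s(1-\tau)$, so
\[
|\partial_s^2K|\lesssim s^{-3/2}\big(\sqrt n+s/\sqrt a\big)\lesssim n\,s^{-3/2}a^{-1/2}\asymp1/(\ell D).
\]

The number $s_*=2(\sqrt{n+c}-\sqrt c)^2$ satisfies $(2n-s_*)^2=8cs_*$. Thus
\[
K(s_*,c)=\frac1\pi\int_0^{s_*}\frac{n+s_*/2-x}{\sqrt{x(s_*-x)}}\,dx=n .
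\]
Since $K\lesssim\sqrt{ns}$ and $K$ is strictly increasing in $s$, we get existence, uniqueness and continuity of $s_k(c)$. We also get $k^2/n\lesssim s_k(c)\le s_*$, where $2n-s_*\asymp\sqrt{cn}$. Finally,
\[
\pi K(2n\sin^2\theta,0)=n(2\theta+\sin2\theta).
\]
So $s_k(c)\le s_k(0)=2n\sin^2\theta$, where $\sin\theta\asymp k/n$ and $\cos\theta\asymp(p/n)^{1/3}$. \qed

\subsection{Proof of Lemma \ref{key}}

Write $s=x_k$. We may assume $s\le 2n-1$, so that $a\ge1\ge c$. Define
\[
g(z)=1-\sum_i\frac1{z-x_i},\qquad
Q(z)=1-\frac{2n}z+\frac{2cs}{z(z-s)} .
\]
With $\zeta=z-s$ we have $Q=B/z$, where $B=\zeta-a+2cs/\zeta$. On the sector $\Sigma=\{3\pi/4\le\arg\zeta\le\pi\}$, the three terms of $B$ have arguments in $[3\pi/4,5\pi/4]$. We may therefore define $\sqrt Q=i\sqrt{-B}/\sqrt z$ on $\Sigma$ using principal branches. At infinity $\sqrt Q=1-n/z+O_n(z^{-2})$. Put
\[
\delta=g-\sqrt Q,\qquad P=g^2-Q .
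\]
We will show that $\delta$ is small on average along the ray $\zeta=re^{3\pi i/4}$, and then recover $K-k$ by integrating $\delta$ along that ray.

\smallskip\noindent\emph{Step 1: estimates on the ray.}
On the ray, $|z|\asymp r+s$ and $|B|\asymp r+a+cs/r$. Hence
\[
r^2|Q|\asymp w(r)^2:=\frac{r\,(r^2+ar+cs)}{r+s}.
\]
Because $a\ge c$, the function $w^2/r$ is increasing. Let $r_0=r_0(s)$ solve $w(r_0)=1$. Then $w\le(r/r_0)^{1/2}$ for $r\le r_0$, and $w\ge(r/r_0)^{1/2}$ for $r\ge r_0$. Also $w\le2^{3/2}$ for $r\le2r_0$. It follows that
\begin{equation}\label{r0}
\int_0^{2r_0}|Q|^{1/2}\,dr\lesssim1,\qquad\int_{r_0}^\infty\frac{dr}{r^2|Q|^{1/2}}\lesssim1 .
\end{equation}
Implicit differentiation gives
\[
r_0'=\frac{r_0^2-cr_0+1}{2r_0^2+ar_0+s/r_0}\in(0,1].
\]
Indeed, the denominator is at least $r_0^2+1$. This is clear if $r_0\ge1$. If $r_0\le1$, use that the denominator equals $r_0^2+1+2s/r_0-cs$. Note also that $r_0(0)>0$.

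Since $\im g=\im z\sum_i|z-x_i|^{-2}>0$, we have
\begin{equation}\label{ward}
|g'|\le\sum_i|z-x_i|^{-2}\le\sqrt2\,|g|/r .
\end{equation}
We claim that $|g+\sqrt Q|\gtrsim|Q|^{1/2}$ on the ray, so that
\begin{equation}\label{stab}
|\delta|\lesssim|P|\,|Q|^{-1/2}.
\end{equation}
For $r\ge An$, with $A$ a large absolute constant, both $g$ and $\sqrt Q$ are close to $1$. For $r\le An$, note that $\arg B\ge\arg(\zeta-a)$, so
\[
\arg(z-2n)-\arg z\le\arg B-\arg z=2\arg\sqrt Q\le5\pi/4 .
\]
The left side is the angle subtended by $[0,2n]$ at $z$. It is bounded below, because $[0,2n]$ contains $[s-n,s]$ or $[s,s+n]$. Thus $\im\sqrt Q\gtrsim|Q|^{1/2}$, and the claim follows from $\im g>0$.

\smallskip\noindent\emph{Step 2: the loop equation.}
Fix $\tau\ge0$ and take $r=r_0(s)+\tau$. Now $z$ is a function of $s=x_k$, with $|z_s|\le2$, and $r^{-2}\lesssim|Q|$. Consider the vector field $\partial_v=\sum_iv_i\partial_i$, where
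\[
v_i=\frac1{z-x_i}-\frac1z,\qquad |v_i|\lesssim\frac1r,\qquad v_k=\frac s{z\zeta}.
\]
Let $\mu$ be the density of $\PP_c$. Then
\begin{align*}
\operatorname{div}v&=g'+z_s(z^{-2}-\zeta^{-2}),\\
\partial_v\log\mu&=\sum_{i<l}\frac1{(z-x_i)(z-x_l)}-\sum_iv_i-cv_k=\frac12(P-g').
\end{align*}
Integration by parts produces no boundary terms, since $\mu=0$ when $x_i=x_{i+1}$ and $v_1=0$ when $x_1=0$. So for every bounded Lipschitz function $\Phi$ supported in $\{s\le2n-1\}$,
\begin{equation}\label{loop}
\E_c\big[\Phi\,(P+g'+e)+2\partial_v\Phi\big]=0,\qquad e=2z_s(z^{-2}-\zeta^{-2})=O(r^{-2}).
\end{equation}
We need two derivative bounds. We have $\partial_ig=-(z-x_i)^{-2}+\mathbf 1_{\{i=k\}}z_sg'$, and termwise differentiation of $B$ gives $|dQ/ds|\lesssim|Q|/r$. With \eqref{ward}, these give
\begin{equation}\label{der}
\sum_i|v_i\,\partial_ig|\lesssim|g|/r^2,\qquad\sum_i|v_i\,\partial_iQ|\lesssim|Q|/r^2 .
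\end{equation}

\smallskip\noindent\emph{Step 3: two test functions.}
First take $\Phi=\phi^2\bar P|Q|^{-3/2}$. By \eqref{ward}, \eqref{loop} and \eqref{der},
\[
\E_c\frac{\phi^2|P|^2}{|Q|^{3/2}}\lesssim
\E_c\frac1{|Q|^{3/2}}\Big[\phi^2\Big(\frac{|P||g|}r+\frac{|P|+|g|^2+|Q|}{r^2}\Big)+|\phi\phi'v_kP|\Big].
\]
Use $|g|^2\le|P|+|Q|$ and $r^{-2}\lesssim|Q|$, and absorb the factors of $|P|$ into the left side by Young's inequality. With \eqref{stab}, this gives
\begin{equation}\label{second}
\E_c\frac{\phi^2|\delta|^2}{|Q|^{1/2}}\lesssim
\E_c\Big[\frac{\phi^2}{r^2|Q|^{1/2}}+\frac{\phi'^2|v_k|^2}{|Q|^{3/2}}\Big].
\end{equation}
Next take $\Phi=\phi^2/\sqrt Q$. We have
\[
\frac{P+g'}{\sqrt Q}=2\delta+\frac{g'}g+\frac{\delta^2+\delta g'/g}{\sqrt Q},\qquad \Big|\frac{g'}g\Big|\le\frac{\sqrt2}r .
\]
So \eqref{loop} and \eqref{der} yield
\begin{equation}\label{first}
\Big|\E_c\,\phi^2\Big(2\delta+\frac{g'}g\Big)\Big|\lesssim
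\E_c\Big[\phi^2\,\frac{|\delta|^2+r^{-2}}{|Q|^{1/2}}+\frac{|\phi\phi'v_k|}{|Q|^{1/2}}\Big].
\end{equation}

\smallskip\noindent\emph{Step 4: integration along the ray.}
We integrate \eqref{second} and \eqref{first} over $\tau>0$. For $r\ge r_0$ we have $w\ge1$ and $w^2\ge r^2(r+a)/(r+s)$. We use the first bound for $r<\ell$ and the second for $r>\ell$. Since $|v_k|\asymp s/(r(r+s))$ and $(r+s)(r+a)\ge sa(1+r/D)$,
\begin{align*}
\int_{r_0}^\infty\frac{|v_k|}{|Q|^{1/2}}\,dr&\lesssim\ell+\int_\ell^\infty\frac{\ell\,dr}{r\sqrt{1+r/D}}\lesssim\ell\log(2+\Lambda),\\
\int_{r_0}^\infty\frac{|v_k|^2}{|Q|^{3/2}}\,dr&\lesssim\ell^2+\int_\ell^\infty\frac{\ell^3\,dr}{r^2}\lesssim\ell^2 .
\end{align*}
Let $z_0=s+\zeta_0$ be the point of the ray with $r=r_0$. For fixed $n$, both $\delta$ and $g'/g$ are $O_n\big((1+\sum x_i)r^{-2}\big)$ as $r\to\infty$, so Fubini's theorem applies. Also $\im\int_{z_0}^\infty(g'/g)\,dz=-\arg g(z_0)$, which lies in $(-\pi,0)$. Together with \eqref{r0}, this gives
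\begin{equation}\label{int}
\E_c\Big[\phi^2\int_{r_0}^\infty\frac{|\delta|^2}{|Q|^{1/2}}\,dr\Big]\lesssim\mathcal B,\qquad
\Big|\E_c\Big[\phi^2\im\int_{z_0}^\infty\delta\,dz\Big]\Big|\lesssim\mathcal B .
\end{equation}

\smallskip\noindent\emph{Step 5: recovering the index.}
Let $\Gamma(z)=z-\sum_i\log(z-x_i)$, and let $\Omega$ be the primitive of $\sqrt Q$ on $\Sigma$ with $\Gamma-\Omega\to0$ at infinity. Then $\int_{z_0}^\infty\delta\,dz=\Omega(z_0)-\Gamma(z_0)$.

On the negative axis, $\sqrt Q$ is real and $\im\Gamma=-n\pi$, so $\im\Omega=-n\pi$ there. On $(0,s)$, $\sqrt Q$ is $i$ times the integrand defining $K$. Hence, by \eqref{r0},
\[
\im\Omega(z_0)=\pi\big(K(s,c)-n\big)+O(1).
\]
For real $y$ we have
\[
\arg(\zeta_0-y)=\pi\mathbf 1_{\{y>0\}}+\im\frac{\zeta_0}{\zeta_0-y}+O\Big(\frac{r_0^2}{|\zeta_0-y|^2}\Big).
\]
This is trivial for $|y|\le2r_0$, and it follows from the Taylor expansion of $\log(1-\zeta_0/y)$ otherwise. Sum over $y=x_i-s$, exactly $n-k$ of which are positive. By \eqref{ward},
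\[
\im\Gamma(z_0)=-\pi(n-k)+\im\big(\zeta_0g(z_0)\big)+O\big(r_0|g(z_0)|\big).
\]
Therefore
\[
\pi\big(K(s,c)-k\big)=\im\int_{z_0}^\infty\delta\,dz+O\big(1+r_0|g(z_0)|\big).
\]
Finally, \eqref{ward} shows that $|g|\asymp|g(z_0)|$ for $r_0\le r\le2r_0$. Also $|g|\lesssim|Q|^{1/2}+|\delta|^2|Q|^{-1/2}$. By \eqref{r0},
\[
r_0|g(z_0)|\lesssim\int_{r_0}^{2r_0}|g|\,dr\lesssim1+\int_{r_0}^\infty\frac{|\delta|^2}{|Q|^{1/2}}\,dr .
\]
The lemma now follows from \eqref{int}. \qed

\subsection{Proof of Lemma \ref{mean}}

We use three facts.
\begin{enumerate}
\item[(a)] The law of $x_k$ under $\PP_c$ is stochastically decreasing in $c$, since $e^{-cx}$ is decreasing in $x$.
\item[(b)] This law has a log-concave density. Indeed $\mu$ is log-concave, and so are its marginals by Pr\'ekopa's theorem \cite{Pr}. See \cite{BKM} for other uses of this observation.
\item[(c)] By Johnstone's theorem \cite{Jo}, $(x_n-2n)/(2n)^{1/3}$ converges in law under $\PP_0$ to the Tracy--Widom distribution for $\beta=1$, which has full support.
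\end{enumerate}
A tight family of log-concave laws has bounded first moments. So there is an absolute constant $\eta>0$ such that
\begin{equation}\label{apriori}
\PP_c(x_k\le2n-n^{1/3})\ge\eta,\qquad\E_c\,x_k\le2n+Cn^{1/3}.
\end{equation}
Put $s_0=s_k(c)$, and let $a_0,\ell_0,D_0,\Lambda_0$ be the values of $a,\ell,D,\Lambda$ at $s_0$ (with $\Lambda_0=0$ if $s_0=2n$). Let $\Lambda_*$ be a large absolute constant.

\smallskip\noindent\emph{Case 1: $\Lambda_0\ge\Lambda_*$.}
Here $n$ is large and $a_0\ge\Lambda_0^{2/3}n^{1/3}$. The window $|s-s_0|\le D_0/2$ therefore lies to the left of $2n-n^{1/3}$. In this window $\ell$, $D$ and $\Lambda$ are comparable to their values at $s_0$. Let
\[
b=\sqrt{\ell_0D_0}=\ell_0\sqrt{\Lambda_0}=D_0/\sqrt{\Lambda_0}.
\]
We apply Lemma \ref{key} to two piecewise linear functions. The first equals $1$ on $[0,s_0-b]$ and vanishes beyond $s_0-b/2$. The second equals $1$ on $[s_0+b,\,2n-n^{1/3}]$ and vanishes outside $[s_0+b/2,\,2n-n^{1/3}/2]$.

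For both functions $\mathcal B\lesssim1$. On a ramp inside the window, $\ell\log(2+\Lambda)|\phi'|\lesssim\Lambda_0^{-1/2}\log\Lambda_0$. On the ramp near $2n$, $\ell\asymp n^{1/3}$ and $\Lambda\asymp1$. On the support of either function, Lemma \ref{K} shows that $K-k$ has constant sign and $|K-k|\gtrsim\sqrt{\Lambda_0}$. Hence
\[
\PP_c(x_k\le s_0-b)+\PP_c(s_0+b\le x_k\le2n-n^{1/3})\lesssim\Lambda_0^{-1/2}.
\]
By \eqref{apriori}, $\PP_c(|x_k-s_0|\le b)\ge\eta/2$ if $\Lambda_*$ is large.

So the density of $x_k$ is at least $\eta/4b$ at some point of $[s_0-b,s_0+b]$. It is at most $\eta/(4eb)$ at some point of $[s_0+b,s_0+2b]$ and at some point of $[s_0-2b,s_0-b]$. By log-concavity,
\begin{equation}\label{tail}
\PP_c(|x_k-s_0|>yb)\lesssim e^{-y/3}\qquad(y\ge0).
\end{equation}

Now let $\phi$ be the piecewise linear function that equals $1$ for $|s-s_0|\le D_0/4$ and vanishes outside the window. Again $\mathcal B\lesssim1$. In the window, Lemma \ref{K} gives
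\[
K(s,c)-k=\partial_sK(s_0,c)\,(s-s_0)+O\big((s-s_0)^2/b^2\big),\qquad\partial_sK(s_0,c)\ge\frac1{\pi\ell_0}.
\]
Lemma \ref{key} and \eqref{tail} then give $|\E_c[\phi^2(x_k-s_0)]|\lesssim\ell_0$. Also, by \eqref{tail},
\[
\E_c\big[(1-\phi^2)|x_k-s_0|\big]\lesssim b\,e^{-\sqrt{\Lambda_0}/20}\lesssim\ell_0 .
\]
Since $a_0\ge n^{1/3}$, this proves the lemma in Case 1.

\smallskip\noindent\emph{Case 2: $\Lambda_0<\Lambda_*$.}
For bounded $n$ the lemma is trivial, so let $n$ be large.

Suppose first that $s_0\le n$. Then $\Lambda_0\asymp k$, so $k$ is bounded and $s_0\asymp1/n$. The required bound is $O(1/n)$. Choose an absolute constant $k_*\ge k$ so large that Case 1 applies to the index $k_*$ at $c=0$. By (a), $0\le\E_c\,x_k\le\E_0\,x_{k_*}\lesssim1/n$, as required.

Suppose next that $s_0>n$. Then $k\asymp n$ and $a_0\lesssim n^{1/3}$, and the required bound is $O(n^{1/3})$. The upper bound on $\E_c\,x_k$ is in \eqref{apriori}. By Lemma \ref{K}, $\Lambda(s_k(1))\gtrsim n^{1/4}$. So there is $c'\in[c,1]$ with $\Lambda(s_k(c'))=\Lambda_*$, and then $2n-s_k(c')\asymp n^{1/3}$. By (a) and Case 1,
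\[
\E_c\,x_k\ge\E_{c'}\,x_k\ge2n-Cn^{1/3}. \qed
\]

\section{Proof of Corollary \ref{regimes}}

For (i), put $\gamma=s_k(0)=2n\sin^2\theta$ and $Y(s)=D/\ell^2=a^2/2n$. Then
\[
\ell(\gamma)=\tan\theta,\qquad Y(\gamma)=2n\cos^4\theta\asymp(p/n^{1/4})^{4/3}\gtrsim1 .
\]
We claim that for $0<s\le\gamma$ and $0<t\le1$,
\begin{equation}\label{diff}
\pi\big(K(s,t)-K(s,0)\big)=t\,\ell(s)\Big(\log\frac{Y(s)}t+O(1)\Big).
\end{equation}
With $\xi=s-x$, the left side is
\[
\int_0^s\frac{2ts\,d\xi}{\xi\sqrt{s-\xi}\,\big(\sqrt{a+\xi+2ts/\xi}+\sqrt{a+\xi}\,\big)} .
\]
Let $\xi_0=\min(t\ell^2,D/2)$. Since $Y(s)\gtrsim1$, we have $\xi_0\asymp t\ell^2$. On $(0,\xi_0)$ the integrand is $O(\sqrt{t/\xi})$. On $(D/2,s)$ it is at most $ts/\big(\xi\sqrt{(s-\xi)(a+\xi)}\big)$. Each of these two ranges contributes $O(t\ell)$. On $(\xi_0,D/2)$ the integrand equals
\[
\frac{t\ell}\xi\Big(1+O\Big(\frac\xi D+\frac{\xi_0}\xi\Big)\Big).
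\]
This proves \eqref{diff}.

Now let $s=s_k(t)$, and let $\ell$, $D$, $Y$ without an argument denote their values at $\gamma$. We have $K(\gamma,t)-K(s,t)=K(\gamma,t)-K(\gamma,0)$. Since $\ell(\cdot)$ is increasing, Lemma \ref{K} and \eqref{diff} give
\[
0\le\gamma-s\le t\ell^2\big(\log(Y/t)+C\big).
\]
We also have $K(\gamma,0)-K(s,0)=K(s,t)-K(s,0)$. The left side is at most $(\gamma-s)/\pi\ell(s)$, and $Y(s)\ge Y$, so
\[
\gamma-s\ge t\,\ell(s)^2\big(\log(Y/t)-C\big).
\]
The function $\ell(\cdot)^2$ is convex with derivative $\ell^2/D$ at $\gamma$. Hence
\[
\frac{\ell(s)^2}{\ell^2}\ge1-\frac{\gamma-s}D\ge1-\frac tY\big(\log(Y/t)+C\big).
\]
Since $Y/t\gtrsim1$, these inequalities combine to give
\[
s_k(t)=\gamma-t\ell^2\big(\log(Y/t)+O(1)\big).
\]
Integrate over $0<t<c$. The error in Theorem \ref{uniform} is $O(\tan\theta)$ in this range, so (i) follows.

For (ii), Lemma \ref{K} gives $s_n(t)=2n-4\sqrt{tn}+O(1)$ and
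\[
0\le s_n(t)-s_k(t)\le\pi p\,\ell(s_n(t))\lesssim p\,(n/t)^{1/4}.
\]
Integrating and applying Theorem \ref{uniform}, whose error is $O(n^{1/4})$, proves (ii).

For (iii), we have $\theta\asymp k/n$ and $2n\sin^2\theta=\pi^2k^2/8n+O(k^4/n^3)$. So (i) gives $F_k(c)\sim e^{-\pi^2ck^2/8n}$ for $k=o(n^{3/4})$. Dividing by \eqref{sum} gives the local limit theorem
\[
\frac{F_k(c)}{\sum_jF_j(c)}\sim\sqrt{\frac{\pi c}{2n}}\;e^{-\pi^2ck^2/8n},
\]
uniformly for bounded $k/\sqrt n$. The function $\sqrt{\pi c/2}\,e^{-\pi^2cy^2/8}$ on $(0,\infty)$ is the density of $2|Z|/(\pi\sqrt c)$, and convergence in law follows. \qed

\end{document}
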